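# Gluon Content of the $\eta'$ and the Complete Singlet Amplitude for $b\to sg\eta'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavor-singlet decay $b\to sg\eta'$ is usually described by attaching an $\eta'$-$g^*$-$g$ form factor to the $b\to s$ penguin. We calculate the complete singlet amplitude at leading twist and lowest order in $\alpha_s$, for any dipole coupling and any charm mass. The two-gluon term of the perturbative form factor is a pure gauge, and the logarithmically enhanced penguin does not couple to the gluon content of the $\eta'$. New dipole and charm-loop terms take its place. At a typical point of the Dalitz plot the singlet rate can change by an order of magnitude, and the direct CP asymmetry from a complex dipole coupling can reverse sign.

---

We return to the flavor-singlet decay $b\to sg\eta'$, long a candidate source of fast $\eta'$ mesons and a probe of new CP violating $b\to sg$ couplings. Every perturbative estimate of this three-body decay known to us attaches an $\eta'$-$g^*$-$g$ form factor to the one-gluon penguin. Here we calculate all singlet diagrams of lowest order. The form factor proves correct for the quark content of the $\eta'$, but not for its gluon content.

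The CLEO and BaBar measurements [1] average to [2]

$$
{\cal B}(B\to\eta'X_s)=(4.20\pm0.94)\times10^{-4}\qquad(p_{\eta'}>2\ {\rm GeV}).\tag{1}
$$

Atwood and Soni [3] attributed the signal to the gluon anomaly, with a constant form factor $H$. Hou and Tseng [4] (HT) let $H$ run with $\alpha_s$. They found the Standard Model (SM) insufficient, and showed that an enhanced dipole coupling could give CP asymmetries near 10%. Kagan and Petrov [5] argued for a $1/q^2$ falloff, which perturbative calculations confirmed [6,7,8]. For $q^2\gg m_{\eta'}^2$ the accepted result is

$$
H(q^2)=\frac{4\pi\alpha_s f}{q^2}\Big(a_q-\frac5{36}B_2\Big).\tag{2}
$$

Here $f=f^u+f^d+f^s\simeq0.26$ GeV is the sum of the $\eta'$ decay constants. With $\bar u=1-u$, the quark distribution amplitudes enter through $fa_q=\sum_qf^q\int du\,\phi_q/(6u\bar u)$, so that $a_q\simeq1$. The two-gluon amplitude is $\phi_g=5B_2u^2\bar u^2(2u-1)+\dots$.

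The form factor has also been applied to $\Upsilon\to\eta'X$, where data exclude the slowly falling models [9] and have been used to fit $B_2$ [8]. Factorization studies of singlet $B$ decays [2,10] concern two-body modes and the endpoint region. For a hard recoil gluon, the remaining $b\to sggg$ diagrams appear not to have been calculated, although they are of the same order as the $B_2$ term of Eq. (2).

Let us define the problem. We set $m_b=1$, neglect $m_s$, $m_{\eta'}$ and $V_{ub}$, and absorb $g_s$ in the gluon field, $iD=i\partial+A$. With $\kappa=G_FV_{ts}^*V_{tb}/(4\sqrt2\pi^2)$, the interaction is

$$
\begin{aligned}
{\cal L}&=\kappa\,\bar s\,\big[\not\!J P_L+\tfrac12F_2\,\sigma\!\cdot\!G\,P_R\big]\,b,\\
J^\mu_{ij}&=-F_1(D_\nu G^{\nu\mu})_{ij}+16\pi^2\big(C_2\,\bar c_j\gamma^\mu P_Lc_i+C_1\delta_{ij}\,\bar c\gamma^\mu P_Lc\big).
\end{aligned}\tag{3}
$$

The $F_1$ term represents the QCD penguin operators at order $\alpha_s$. The one-gluon vertex is that of HT, with

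$$
\Delta F_1(q^2)=\Delta F_1(0)+4C_2\int_0^1d\alpha\,\alpha\bar\alpha\,L_1,\qquad L_u=\ln(1-ur-i0),\qquad r=\frac{\alpha\bar\alpha q^2}{m_c^2}.
$$

In the SM, $\Delta F_1(0)\simeq-5$ is dominated by $\ln(m_c^2/M_W^2)$, and $F_2\simeq0.286$. The *singlet* amplitude consists of the diagrams in which the $s$ quark from the weak vertex does not enter the meson.

For $b(p_b)\to s(p_s)g(k)\eta'(p)$, define $x=2p_s\!\cdot k$, $y=q^2=2p\cdot k$, $w=2p\cdot p_s$ and $z=y+w=1-x$. Take $k$ along the third axis and $p$ opposite to it, with $p^-=1$, where $v^\pm=v^0\pm v^3$. A transverse vector is represented by the number $v=v^1+iv^2$. A star reverses the sign of $v^2$, and $\tilde v$ is the vector represented by $-iv$. Both quarks have transverse momentum $Q$, which can be chosen real, $Q=\sqrt{xw/y}$.

We assume the usual collinear factorization. The meson is formed from a color-singlet quark pair, or from two gluons with momenta $up,\bar up$ and polarizations $a_1,a_2$. In the normalization of Ref. [7], with $e$ a transverse unit vector, the projectors are

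$$
\frac{if^q}{12}\not\!p\,\gamma_5\,\phi_q(u),\qquad
a_1^\mu a_2^\nu\to\frac f{72}\,\delta^{ab}\,(\tilde e^\mu e^\nu-e^\mu\tilde e^\nu)\,\frac{\phi_g(u)}{u\bar u}.\tag{4}
$$

Our main result is the singlet amplitude of order $g_s^3$. For a $b$ quark of spin $\lambda$, and a recoil gluon of color $c$ and transverse polarization $\varepsilon$,

$$
\begin{aligned}
{\cal M}_\lambda&=-\frac{i\kappa g_s^3f\,T^c}{2\sqrt{wz}}\,\big({\cal A}_{\lambda+}\,\varepsilon+{\cal A}_{\lambda-}\,\varepsilon^*\big),\\
{\cal A}&=a_q\big[\Delta F_1(q^2)\,V+F_2D\big]+\frac19\int_0^1du\,\frac{\phi_g(u)}{u\bar u^2}\big[F_2K^d(u)+K^c(u)\big].
\end{aligned}\tag{5}
$$

In the order $(\uparrow+,\ \uparrow-,\ \downarrow+,\ \downarrow-)$, the quark terms are

$$
V=(w,\ 0,\ -wQ,\ zQ),\qquad D=(wz/y,\ xw/y,\ 0,\ Q).\tag{6}
$$

The dipole kernel is

$$
\begin{aligned}
K^d_{\uparrow+}&=-uN_0+\frac{uyN_s}{1-uw},&
K^d_{\uparrow-}&=\frac xz\Big[-2N_0+\frac{uz^2N_b}{1-uz}-\frac{uw^2N_s}{1-uw}\Big],\\
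K^d_{\downarrow+}&=0,&
K^d_{\downarrow-}&=\frac{yQ}{wz}\Big[-N_0+\frac{uwyN_s}{1-uw}\Big],
\end{aligned}\tag{7}
$$

with $N_s=\frac43+\frac{3w}{2y}$, $N_b=-\frac16-\frac{3w}{2y}$ and $N_0=zN_s-wN_b$. The charm kernel is

$$
\begin{aligned}
K^c&=C_2\,\bar u\,\Omega(u)\,V+\frac1z
\begin{pmatrix}-(1-uz)U_-\\ -xU_+\\ Q[(1-uz)U_-+uzU_+]\\ Q[(1-uz)U_++uzU_-]\end{pmatrix},\\
U_\pm&=\tfrac12y\,(C_1+\tfrac76C_2)\,Y_A\pm\tfrac34C_2(z+w)\,Y_V .
\end{aligned}\tag{8}
$$

With $\sin^2\theta=t=uq^2/4m_c^2+i0$, the triangle and box functions are

$$
\begin{aligned}
Y_A&=\frac{\theta^2}t-1,\qquad Y_V=Y_A+\frac23+\frac{2(\theta\cot\theta-1)}t,\\
\Omega(u)&=\int_0^1d\alpha\,\frac{1-2\alpha\bar\alpha}{\alpha\bar\alpha}\Big(\frac43-3\alpha\bar\alpha\Big)X(u),\\
X(u)&=L_u+\Big(1-\frac1r\Big)\frac{L_1-L_u}{\bar u}-\frac{L_u}{ur}-2 .
\end{aligned}\tag{9}
$$

All integrals converge. *The gluonic part of Eq. (5) does not contain $\Delta F_1$.* It also differs from the quark part in its helicity structure and its $x$ dependence, so no form factor $H(q^2)$ can reproduce it.

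We begin the derivation with the quark terms. In the chiral representation, $\not\!v$ acts on left-handed spinors as $\begin{pmatrix}v^+&v^*\\ v&v^-\end{pmatrix}$, and on right-handed spinors as the adjugate matrix. Apart from the factor $1/\sqrt{wz}$ shown in Eq. (5), the spinors are

$$
s_L^\dagger=(-Q,w),\qquad b_R^\uparrow=(z,Q),\quad b_L^\uparrow=(1,0),\qquad b_R^\downarrow=(0,1),\quad b_L^\downarrow=(-Q^*,z).
$$

The matrix elements for $(\uparrow,\downarrow)$ are then

$$
\not\!kP_L\to(-yQ,\ y|Q|^2),\qquad \not\!pP_L\to(0,\ wz),\qquad
\not\!\varepsilon P_L\to(w\varepsilon,\ -wQ^*\varepsilon-zQ\varepsilon^*),\tag{10}
$$

and $\not\!q\not\!\varepsilon P_R\to(yQ^2\varepsilon^*-wz\varepsilon,\ yQ\varepsilon^*)$, where $q=p+k$.

A color-singlet quark pair must couple to two gluons. At this order they are the recoil gluon and the virtual gluon from the penguin. The two orderings give the color current

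$$
\frac{ig_sfa_q}{4y}\,{\rm tr}(\gamma^\mu\not\!k\not\!\varepsilon\not\!p\,\gamma_5)=\tfrac12g_sfa_q\,\tilde\varepsilon^\mu ,
$$

which generates the field $A=g_s^3fa_qT^c\tilde\varepsilon/2y$. Inserting it in the vertex $\Delta F_1y\not\!\!AP_L-F_2\not\!q\not\!\!AP_R$ gives Eq. (6).

For the gluon pair, Eq. (4) selects the coefficient of $a_1a_2^*$ minus that of $a_1^*a_2$. We call this the odd part and write it as $K(u)/\bar u-K(\bar u)/u$. Since $\phi_g(\bar u)=-\phi_g(u)$, it contributes $-(if/18)\int du\,\phi_gK/(u\bar u^2)$, as in Eq. (5).

The two gluons are collinear and have the same color $a$. For each $a$ they therefore form an *abelian plane wave* $T^aa^\mu(\varphi)$, with

$$
a(\varphi)=a_1e^{iu_1\varphi}+a_2e^{iu_2\varphi},\qquad u_1=u,\quad u_2=\bar u,
$$

where $\varphi=p\cdot\xi$ at the spacetime point $\xi$. Their attachments to all lines are summed by the Volkov solutions [11], whose Yang-Mills version is developed in Ref. [12]. In a basis that diagonalizes $T^a$, the quarks have charges $e_b$ and $e_s$, and the recoil gluon has charge $e_b-e_s$. The sum over $a$ gives $e_s^2,e_b^2\to\frac43$ and $e_se_b\to-\frac16$.

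The Volkov solution for momentum $l$ and charge $e_l$ is obtained from the free one by the Lorentz transformation $1+e_l\not\!a\not\!p/l^+$. This fixes $p$ and shifts $l_\perp$ by $e_la(\varphi)$. The phase $l^-\varphi$ becomes the integral of the transformed $l^-$.

Now undo the transformation of the recoil gluon on the whole vertex. That gluon becomes free, and both quarks have transverse momentum

$$
Q(\varphi)=Q+\rho\,a(\varphi),\qquad \rho=(ze_s-we_b)/y .
$$

The total phase is $\int d\varphi\,[\tau Q(\varphi)Q^*(\varphi)-1/z]$, with $\tau=y/wz$. Writing $\partial=\partial/\partial Q$, attaching gluon $j$ to the external lines thus amounts to the operation

$$
\rho\,\big[a_j(\partial+\tau Q^*/u_j)+a_j^*(\partial^*+\tau Q/u_j)\big],
$$

where the derivatives act only on the vertex. Terms in $a_1\!\cdot a_2$ have no odd part. Consider a vertex $v_0$ with no plane-wave gluon, and a vertex $a_jh(u_j)+a_j^*h'(u_j)$ with one. They give

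$$
K=\rho^2\tau\,(Q\partial-Q^*\partial^*)\,v_0+\rho\,(\bar u\partial^*+\tau Q)\,h(u)-\rho\,(\bar u\partial+\tau Q^*)\,h'(u).\tag{11}
$$

The color sums are $\rho e_s\to N_s$, $\rho e_b\to N_b$ and $y\rho^2\to N_0$. We also use $\tau|Q|^2=x/z$.

The $F_1$ term of Eq. (3) gives nothing, because the gluon field obeys $D_\nu G^{\nu\mu}=0$. The same cancellation is known in $b\to sgg$ [13].

The dipole can emit the recoil gluon, so that $v_0=-\not\!k\not\!\varepsilon P_R\to-y\varepsilon^*(Q^2,Q)$. It can also emit gluon $j$, with the recoil gluon radiated by a quark. For $u_j=u$ these two diagrams are

$$
-\frac{ue_b}{1-uz}\not\!\varepsilon\not\!p_b\not\!a_j\not\!p\,P_R+\frac{ue_s}{1-uw}\not\!a_j\not\!p\,P_R(\not\!p_s+1)\not\!\varepsilon .
$$

This form remains exact in the plane wave once $Q\to Q(\varphi)$. Indeed, $\not\!a_j\not\!p$ annihilates the spin coupling of the wave in the squared Dirac operator, and the denominators involve only plus components. We find $h'=0$ and

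$$
h=\frac{uze_b}{1-uz}\,(wQ^*\varepsilon+zQ\varepsilon^*,\ 0)+\frac{uwe_s}{1-uw}\,(-zQ^*\varepsilon-wQ\varepsilon^*,\ y\varepsilon^*).
$$

Eq. (11) then gives Eq. (7).

It remains to find the charm current $j^\mu$ induced by the recoil gluon in the plane wave. Neither field induces a current alone. We vary $-\frac i2{\rm Tr}\ln[(iD)^2+\frac12\sigma\!\cdot\!G-m_c^2]$ with respect to a probe field of polarization $\zeta$, either transverse or equal to $p$. The seagull term is a constant times $\zeta\cdot\varepsilon$ and plays no role. The vertices contain no minus component of the loop momentum, so that integral is done by residues.

The charm pair shares $k^+$ in fractions $\alpha$ and $\bar\alpha$. Its transverse momentum is $\ell(\varphi)=\ell+e_\alpha a(\varphi)$, with $e_\alpha=\alpha e_s+\bar\alpha e_b$. One obtains

$$
\zeta\cdot j=-\frac1{32\pi^2}\int_0^1d\alpha\int\frac{d^2\ell}\pi\,{\rm tr}\,[\Gamma_\zeta\,{\cal R}\,\Gamma_\varepsilon],\qquad
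{\cal R}^{-1}=|\ell(\varphi)|^2+m_c^2+i\alpha\bar\alpha y\,\partial_\varphi .\tag{12}
$$

The vertices, including the Volkov factors and evaluated at $\ell(\varphi)$, are

$$
\begin{aligned}
\Gamma_\varepsilon&=\Big(1+\frac{\not\!\ell\not\!p}{\bar\alpha y}\Big)(2\ell\cdot\varepsilon-\not\!k\not\!\varepsilon)\Big(1+\frac{\not\!\ell\not\!p}{\alpha y}\Big),\\
\Gamma_\zeta&=\Big(1-\frac{\not\!\ell\not\!p}{\alpha y}\Big)(2\ell\cdot\zeta+\not\!q\not\!\zeta)\Big(1-\frac{\not\!\ell\not\!p}{\bar\alpha y}\Big),
\end{aligned}
$$

where the second line is for a transverse vector probe of momentum $q$. In the right-handed block, $\Gamma_\varepsilon$ has diagonal entries $\frac{\bar\alpha}\alpha\ell\varepsilon^*-\ell^*\varepsilon$ and $\frac\alpha{\bar\alpha}\ell\varepsilon^*-\ell^*\varepsilon$. Those of $\Gamma_\zeta$ follow from $\varepsilon\to\zeta$ and $\alpha\leftrightarrow\bar\alpha$. The off-diagonal entries depend on $\ell$ only through $|\ell|^2$. The left-handed block interchanges starred and unstarred quantities.

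At first order in $a$, the transverse current vanishes by rotational invariance. For $\zeta=p$, the left-handed current has $\Gamma_\zeta={\rm diag}(0,-\bar\alpha y)$ in the right-handed block, and the two blocks contribute equally. In dimensional regularization,

$$
\int\frac{d^2\ell}{\pi}\,{\cal R}\,\ell(\varphi)=e_\alpha a_jY,\qquad Y=-1-\frac{L_u}{ur}\qquad(u=u_j).
$$

This determines the coefficient of $k^\mu$ in the current. Bose symmetry of the two gluons determines that of $p^\mu$. With $\int d\alpha\,Y=Y_A$ and $\int d\alpha\,(\alpha-\bar\alpha)^2Y=Y_V$,

$$
J^\mu=C_2\big[a_j\varepsilon^*(Y_+k^\mu+Y_-up^\mu)-a_j^*\varepsilon\,(Y_-k^\mu+Y_+up^\mu)\big],
$$

where $Y_\pm=\frac12[(e_s+e_b)Y_A\pm(e_s-e_b)Y_V]$. This is the triangle familiar from $b\to sgg$ [13]. For the $C_1$ term the color trace gives instead $\rho Y_\pm\to Y_A/2$. Eqs. (10) and (11) now yield the $U_\pm$ terms of Eq. (8).

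At second order in $a$, charge conjugation makes the axial current proportional to $e_s^2-e_b^2$, which sums to zero. The $C_1$ term vanishes because ${\rm tr}\,T^aT^aT^c=0$. In the vector current, only the pseudoscalar structure in the loop momenta has an odd part. Its contribution to the trace is

$$
-\frac{1-2\alpha\bar\alpha}{\alpha\bar\alpha}\,(\zeta\varepsilon^*-\zeta^*\varepsilon)\,(\ell^*{\cal R}\ell-\ell\,{\cal R}\ell^*).
$$

Let $d_\nu=|\ell|^2+m_c^2-\nu\alpha\bar\alpha y$. Two insertions of $a$ in ${\cal R}$ cancel in the last factor. The terms with no insertion or one insertion integrate to

$$
e_\alpha^2\,(a_1a_2^*-a_1^*a_2)\int_0^\infty d|\ell|^2\Big[\frac1{d_u}-\frac{|\ell|^2}{d_ud_1}-\frac{|\ell|^2}{d_ud_0}-(u\leftrightarrow\bar u)\Big].
$$

The integral converges and equals $X(u)-X(\bar u)$. Since $e_\alpha^2\to\frac43-3\alpha\bar\alpha$ and $\zeta\varepsilon^*-\zeta^*\varepsilon=2i\,\zeta\cdot\tilde\varepsilon$, the odd part of $J^\mu$ is $iC_2\tilde\varepsilon^\mu[\Omega(u)-\Omega(\bar u)]$. This is the first term of Eq. (8), and Eq. (5) is established.

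We can now identify the $B_2$ term of Eq. (2). In our gauge the recoil gluon has polarization $\varepsilon^\mu+2(e_s-e_b)(a\cdot\varepsilon)p^\mu/y$ and a phase symmetric in $a_1,a_2$. Its field has no odd part at all. Feynman-gauge diagrams give the same solution in Lorenz gauge, which is reached by $\delta A=D\chi$ with

$$
\chi=i(e_s-e_b)\sum_j\frac{a_j\cdot\varepsilon}{u_jy}\,e^{i(k+u_jp)\cdot\xi}.
$$

At momentum $q$ this transformation creates the field

$$
\frac{(e_s-e_b)^2}{y}\Big[\frac{a_1\!\cdot\varepsilon}{u}\,a_2^\mu+\frac{a_2\!\cdot\varepsilon}{\bar u}\,a_1^\mu\Big].
$$

With $(e_s-e_b)^2\to3$, inserting it in the one-gluon vertex alone gives $K=-\frac32(\Delta F_1V+F_2D)$. By Eq. (5) this is exactly the replacement $a_q\to a_q-5B_2/36$. *The two-gluon term of Eq. (2) is therefore a pure gauge*, and other diagrams cancel it.

Let us compare with known results. The rate is

$$
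\frac{d^2{\cal B}}{dx\,dy}=0.2\,\frac{\alpha_s^3}{2\pi}\,\frac{f^2}{m_b^2}\,W,\qquad W=\frac1{wz}\sum|{\cal A}_{\lambda\pm}|^2,\tag{13}
$$

where $0.2\simeq G_F^2|V_{cb}|^2m_b^5/192\pi^3\Gamma_B$ as in HT. For $\phi_g=0$ and $a_q=1$,

$$
W=|\Delta F_1|^2\Big(1-y+\frac{2xw}y\Big)+2\,{\rm Re}(\Delta F_1F_2^*)\,\frac{1-y}y+|F_2|^2\,\frac{1-y-2xw}{y^2}.
$$

This agrees with Eq. (4) of HT at $m_{\eta'}=0$, with their coupling replaced by $H$. The SM interference is destructive, as their text states, although their printed $c_1$ has the opposite sign.

The box can be tested independently. With the abelian color factor $\frac43$ and $\Lambda=\ln(-q^2/m_c^2)\gg1$, Eq. (9) gives

$$
\Omega(u)\to-\frac83\,\frac{u\ln u}{\bar u}\Big[\Lambda+\frac12\ln u-3+\frac1u\Big]+{\rm const}.
$$

Three such flavors correct the quark current by the fraction $\frac{5\alpha_s}{324\pi}B_2(\Lambda-\frac{55}{12})$. This matches the gluonic term of the $\eta'\gamma$ form factor in Eq. (19) of Ref. [14], at $\mu_F=m_c$, in sign, normalization and constant.

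For numerical illustration we keep only $B_2$. The gluonic part of ${\cal A}$ is then $\beta\langle F_2K^d+K^c\rangle$, where $\beta=5B_2/54$ and $\langle K\rangle=6\int du\,u(2u-1)K$. The moments are elementary. In particular $\langle1\rangle=\langle u\rangle=1$, and

$$
\begin{aligned}
\Big\langle\frac u{1-uv}\Big\rangle&=\sum_{n\ge0}\frac{6(n+2)\,v^n}{(n+3)(n+4)}=\frac{6(v-2)\ln(1-v)-12v-v^3}{v^4},\\
\langle\bar uX\rangle&=-\int_0^1dv\,\frac{r\,v\bar v\,(1-5v\bar v)}{1-rv-i0}.
\end{aligned}\tag{14}
$$

We take $a_q=C_2=1$, $C_1=0$, $\Delta F_1(0)=-5$, $\alpha_s=0.25$, $m_b=4.8$ GeV and $4m_c^2/m_b^2=3/8$. The coefficient of $W$ in Eq. (13) is then $1.5\times10^{-6}$.

Consider $x=0.2$, $y=0.5$, which lies inside the experimental cut and above the charm threshold. There $Q^2=0.12$, $\Delta F_1=-6.108-1.440i$, and

$$
\begin{aligned}
\langle Y_A\rangle&=1.098+1.053i,&\langle uY_A\rangle&=0.946+0.958i,\\
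\langle Y_V\rangle&=0.207+0.064i,&\langle uY_V\rangle&=0.185+0.059i,\\
\langle\bar u\Omega\rangle&=0.049-0.076i,&\langle K^d\rangle&=-(0.579,\ 1.737,\ 0,\ 3.434\,Q).
\end{aligned}
$$

Hence $W=W_0+2\,{\rm Re}(F_2^*W_1)+|F_2|^2W_2$, with

$$
\begin{aligned}
W_0&=29.14+0.16\beta+0.47\beta^2,\\
W_1&=-(6.11+1.44i)+(12.82+2.90i)\beta+(0.41+0.42i)\beta^2,\\
W_2&=1.52-7.49\beta+19.86\beta^2 .
\end{aligned}\tag{15}
$$

Fits to the $\eta\gamma$ and $\eta'\gamma$ form factors give $B_2(1\ {\rm GeV})$ from $6\pm3$ to $19\pm5$, depending on the scale setting [14]. Evolution to the scale of the decay lowers these values by a factor of two to three, so $B_2=5$ is representative. As Table I shows, Eq. (2) would then suppress the SM rate tenfold. The complete amplitude *raises* it by 14%.

We turn to CP violation. For $\bar b$ decay $F_2\to F_2^*$, and the asymmetry at fixed $x,y$ is

$$
a_{\rm CP}=\frac{2\,{\rm Im}F_2\;{\rm Im}W_1}{W_0+2\,{\rm Re}F_2\,{\rm Re}W_1+|F_2|^2W_2}.\tag{16}
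$$

Any form factor would cancel in this ratio. In the complete amplitude, however, the gluon content changes the dipole term strongly and the penguin term only slightly. At the point considered, ${\rm Im}W_1$ passes through zero at $B_2\simeq5.0$, so *the asymmetry changes sign there for every complex $F_2$*. The position of this zero varies over the Dalitz plot. Table I includes the enhanced coupling $F_2=-2i$ considered by HT, and a coupling of SM size.

Since no universal form factor links $B$ and $\Upsilon$ decay, we should also ask directly whether the new terms can explain Eq. (1). Consider the region $x\le0.24$ and $y,w\ge0.1$, in which $m_{X_s}\le2.35$ GeV and the $\eta'g$ and $\eta's$ masses exceed 1.5 GeV. Let $\|{\cal A}\|^2$ be the integral of $W$ over it. Direct integration gives $\|V\|<0.39$ and $\|D\|<1.14$. Also $|\Delta F_1|<6.8$, with the maximum at the charm threshold.

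For the dipole kernel we use $N_s,|N_b|\le3z/2y$ and $N_0\le3z^2/y$. The series in Eq. (14) is at most $1/(1-v)$. The components of $\langle K^d\rangle$ are therefore bounded in modulus by $3z\,(z/y,\ (1+x)/y,\ 0,\ Q/w)$, which gives $\|\langle K^d\rangle\|<8$.

The one-variable functions in Eqs. (9) and (14) obey $|Y_A|<1.5$, $|Y_V|<0.4$ and $|\langle\bar uX\rangle|<r/5$ in this region. Thus $|U_\pm|<1.2z$ and $|\langle\bar u\Omega\rangle|<1.14$. Since $6\int du\,u|2u-1|=\frac32$, the triangle part of $\langle K^c\rangle$ is bounded by $1.8\,(1,x,Q,Q)$. Adding the box gives $\|\langle K^c\rangle\|<2.1$. For $|F_2|\le0.29$ the triangle inequality now yields

$$
{\cal B}_{\rm singlet}<1.5\times10^{-6}\,\Big(\frac{\alpha_s}{0.25}\Big)^3\,(3.0+0.41\,|B_2|)^2 .\tag{17}
$$

Even for $|B_2|=10$ this is below $8\times10^{-5}$, less than a fifth of the central value in Eq. (1).

We add four comments. First, Eq. (5) holds at lowest order and leading twist. Corrections of relative order $\alpha_s$, $m_{\eta'}^2/ym_b^2$ and $m_{\eta'}^2/wm_b^2$ may be sizable, and Eq. (17) does not cover small $y$ or $w$. Like HT, we have omitted the nonsinglet amplitude. It interferes with Eq. (5) and must be added before comparing with the full $B\to\eta'X_s$ spectrum.

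Second, the gauge argument does not depend on the source of the virtual gluon. The determination of $B_2$ from $\Upsilon\to\eta'X$ [8] therefore also needs the diagrams in which the gluons of the meson attach to the heavy quarks.

Third, for a soft recoil gluon $K^d_{\uparrow+}\to-3u/y$, of the same power as the quark term. This differs from Ref. [2], whose tree-level two-gluon kernel is independent of $u$ and integrates to zero. Our dependence $u/\bar u$ is that of the $g\to gg$ helicity amplitude, so this limit deserves another look.

Fourth, a dipole coupling $F_2'$ of opposite chirality simply adds $|F_2'|^2W_2$ to $W$.

To summarize, we have obtained the complete lowest-order singlet amplitude for $b\to sg\eta'$. The two-gluon term of the $\eta'$-$g^*$-$g$ vertex is a gauge artifact, and the large penguin logarithm is blind to the gluon content of the $\eta'$. The hard singlet rate in the SM stays well below the measured inclusive rate. A complex dipole coupling still produces a direct CP asymmetry, but its size and sign depend on the two-gluon distribution amplitude.

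**TABLE I.** CP-averaged singlet density $W$ and asymmetry $a_{\rm CP}$ at $x=0.2$, $y=0.5$, from Eqs. (15) and (16). Results with the form factor of Eq. (2) are in parentheses.

| $B_2$ | $-5$ | $0$ | $5$ | $10$ |
|---|---|---|---|---|
| $W$, SM | 23.1 (74.0) | 25.8 (25.8) | 29.5 (2.4) | 34.1 (3.9) |
| $W$, $F_2=-2i$ | 66 (101) | 35 (35) | 39 (3.3) | 76 (5.3) |
| $a_{\rm CP}$ (%), $F_2=-2i$ | 16.3 (16.4) | 16.4 (16.4) | 0.1 (16.4) | −8.4 (16.4) |
| $a_{\rm CP}$ (%), $F_2=0.286(1-i)$ | 6.5 (3.2) | 3.2 (3.2) | 0.0 (3.2) | −2.6 (3.2) |

**References**

[1] G. Bonvicini *et al.* (CLEO), Phys. Rev. D **68**, 011101 (2003); B. Aubert *et al.* (BaBar), Phys. Rev. Lett. **93**, 061801 (2004).

[2] J. Chay, C. Kim, A. K. Leibovich and J. Zupan, arXiv:0708.2466.

[3] D. Atwood and A. Soni, Phys. Lett. B **405**, 150 (1997).

[4] W.-S. Hou and B. Tseng, Phys. Rev. Lett. **80**, 434 (1998).

[5] A. L. Kagan and A. A. Petrov, hep-ph/9707354.

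[6] T. Muta and M.-Z. Yang, Phys. Rev. D **61**, 054007 (2000); A. Ali and A. Ya. Parkhomenko, Phys. Rev. D **65**, 074020 (2002), and hep-ph/0307092.

[7] P. Kroll and K. Passek-Kumerički, Phys. Rev. D **67**, 054017 (2003).

[8] A. Ali and A. Ya. Parkhomenko, Eur. Phys. J. C **30**, 183 (2003). Our Eq. (2) is the large-$q^2$ limit of their Eqs. (13)–(15).

[9] A. L. Kagan, hep-ph/0201313; O. Aquines *et al.* (CLEO), hep-ex/0610032.

[10] M. Beneke and M. Neubert, Nucl. Phys. B **651**, 225 (2003).

[11] D. M. Volkov, Z. Phys. **94**, 250 (1935).

[12] T. Adamo, E. Casali, L. Mason and S. Nekovar, arXiv:1810.05115. For quark and gluon loops in such backgrounds, see T. Adamo and A. Ilderton, arXiv:1903.01491.

[13] H. Simma and D. Wyler, Nucl. Phys. B **344**, 283 (1990); J. Liu and Y.-P. Yao, Phys. Rev. D **41**, 2147 (1990); H. Simma, Z. Phys. C **61**, 67 (1994).

[14] P. Kroll and K. Passek-Kumerički, arXiv:1206.4870.
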